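\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\coreg}{\operatorname{coreg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bott-Chern complexity of non-K\"ahler pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a simple normal crossing anticanonical divisor on a compact complex manifold $X$.
We show that Shokurov's characterization of toric varieties and the Koll\'ar--Shokurov connectedness principle need no K\"ahler metric: it suffices that $X$ and the strata of $B$ satisfy the $\ddb$-lemma.
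The Bott-Chern complexity of such a pair is non-negative, vanishes exactly for toric pairs, and is at least two if $X$ is not Moishezon.
The value two occurs for non-Moishezon manifolds of every dimension $n\geq 3$.
Without the $\ddb$-lemma, the complexity is unbounded below.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A large part of birational geometry is now available for compact K\"ahler varieties (see, e.g.,~\cite{HX26}).
A K\"ahler class provides two things: the Hodge decomposition, and positivity in the form of the Hodge--Riemann relations and the compactness of cycle spaces.
In this article, we show that several basic theorems on Calabi--Yau pairs, whose usual proofs rest on positivity, follow from the Hodge decomposition alone.

The complexity of a $\mathbb{Q}$-factorial projective pair $(X,B)$ is $\dim X+\rho(X)-|B|$, where $|B|$ is the sum of the coefficients of $B$.
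Shokurov conjectured~\cite{Sho00}, and Brown, McKernan, Svaldi, and Zong proved~\cite{BMSZ18}, that it is non-negative for log canonical Calabi--Yau pairs and that it vanishes only on toric varieties.
Pairs of complexity one are studied in~\cite{ELY25}, and an approach through the quasi-Albanese map is given in~\cite{Zhu25}.
In~\cite{HMY25}, Hacon, Moraga, and Y\'a\~nez define the \emph{Bott-Chern complexity}
\[
c_{\rm BC}(X,B):=\dim X+h^{1,1}_{\rm BC}(X)-|B|.
\]
They extend Shokurov's conjecture to K\"ahler pairs and prove that $c_{\rm BC}(X,B)<3$ forces $X$ to be projective.
Their proof uses the MRC fibration, a uniruledness criterion, and the positivity of relative canonical divisors.

The invariant $c_{\rm BC}$ makes sense on any compact complex manifold, and it is natural to ask what it detects there.
Throughout, a \emph{Calabi--Yau pair} $(X,B)$ consists of a compact connected complex manifold $X$ and a reduced simple normal crossing divisor $B$ with $K_X+B\sim 0$.
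We call it a \emph{$\ddb$-pair} if $X$ and all the strata of $B$ satisfy the $\ddb$-lemma, i.e., have a Hodge decomposition.
This holds if $X$ is K\"ahler or Moishezon.
It also holds for manifolds that are not bimeromorphic to K\"ahler ones, such as general Clemens manifolds~\cite{Fri19} and those in Example~\ref{ex:conifold}.
Our first theorem is Shokurov's conjecture for these pairs, together with a criterion for algebraicity.

\begin{theorem}\label{thm:BC}
Let $(X,B)$ be a Calabi--Yau $\ddb$-pair.
\begin{enumerate}
\item We have $c_{\rm BC}(X,B)\geq 0$, with equality if and only if $X$ is a toric variety and $B$ is its toric boundary.
\item If $c_{\rm BC}(X,B)<2$, then $X$ is Moishezon.
\item If $c_{\rm BC}(X,B)<3$, then $H^0(X,\Omega^2_X)=0$ and $H^{1,1}_{\rm BC}(X)$ is spanned by classes of line bundles.
\end{enumerate}
\end{theorem}

For K\"ahler $X$, part (3) and Kodaira's criterion give back the bound of~\cite{HMY25} for these pairs.
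In general, the bound in (2) is optimal.
In Example~\ref{ex:conifold}, for every $n\geq 3$, we construct a non-Moishezon Calabi--Yau $\ddb$-pair of dimension $n$ with $c_{\rm BC}=2$.
Example~\ref{ex:twistor} shows that $c_{\rm BC}$ can be arbitrarily negative if the $\ddb$-lemma is dropped.

We deduce Theorem~\ref{thm:BC} from a statement about the \emph{fine complexity} $\overline{c}(X,B)$, in which only the span of the components of $B$ is counted (see Definition~\ref{def:complexity}).
We compare it with the \emph{coregularity}, the smallest dimension of a stratum of $(X,B)$.
A stratum of this dimension plays the role that the base of the MRC fibration has in~\cite{HMY25}.

\begin{theorem}\label{thm:fine}
Let $(X,B)$ be a Calabi--Yau $\ddb$-pair.
\begin{enumerate}
\item We have $\overline{c}(X,B)\geq \coreg(X,B)$.
\item If equality holds, then $(X,B)$ is a flat toric bundle over a minimal stratum.
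\item If $\overline{c}(X,B)<2$, then $X$ is Moishezon.
\end{enumerate}
\end{theorem}

The main step is the connectedness principle.

\begin{theorem}\label{thm:conn}
Let $(X,B)$ be a Calabi--Yau $\ddb$-pair of dimension $n$ and coregularity $c$, with $B\neq 0$.
\begin{enumerate}
\item Either $B$ is connected, or it is the disjoint union of two smooth prime divisors.
\item Every minimal stratum has dimension $c$, and any two of them are linked (see Definition~\ref{def:link}).
\item The dual complex of $B$ has the rational homology of $S^{n-c-1}$ if $H^0(X,\Omega_X^c)\neq 0$, and that of a point otherwise.
\end{enumerate}
\end{theorem}

For projective pairs, (1) and (2) are proved with the Minimal Model Program~\cite{Kol16,Bir20,FS20}, and the rational homology of the dual complex is computed in~\cite{KX16} (see also~\cite{FMM22}).
We use instead Serre duality and complex conjugation.
For $B=0$, it is classical that these make the wedge product of holomorphic forms a perfect pairing (see, e.g.,~\cite{GKP16}).
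We apply this idea to the complex of holomorphic forms on all the strata at once.
The duality produces holomorphic vector fields, which replace the rational curves of the algebraic proofs.

In coregularity zero, linking is the only consequence of the $\ddb$-lemma that is needed to recognize toric pairs.
This gives a topological characterization.

\begin{theorem}\label{thm:top}
Let $(X,B)$ be a Calabi--Yau pair, with $X$ an arbitrary compact complex manifold.
Assume that the minimal strata are points and that any two of them are linked.
Then $|B|\leq \dim X+b_2(X)$, with equality if and only if $(X,B)$ is a toric pair.
\end{theorem}

\begin{remark}
The theorems of~\cite{BMSZ18,HMY25} allow log canonical singularities, fractional coefficients, and a nef divisor $-(K_X+B)$.
We only treat log smooth pairs with $B$ reduced and $K_X+B\sim 0$, so our results do not contain theirs in full.
Our proofs do not use them.
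\end{remark}

\section{Preliminaries}

We write $n=\dim X$, $B=B_1+\dots+B_k$, and $U=X\setminus B$.
The letter $\Omega$ denotes a nowhere vanishing section of $\Omega^n_X(\log B)$.
Bott-Chern cohomology is taken with real coefficients.

\subsection{The $\ddb$-lemma}
This subsection lists the facts from Hodge theory that we use.

A compact complex manifold $W$ satisfies the \emph{$\ddb$-lemma} if every $d$-exact form which is $\partial$-closed and $\overline{\partial}$-closed is $\ddb$-exact.
Equivalently, the Fr\"olicher spectral sequence degenerates at $E_1$ and induces a Hodge structure of weight $m$ on each $H^m(W,\cc)$.
K\"ahler and Moishezon manifolds have this property~\cite[\S 5]{DGMS75}.
It does not pass to submanifolds~\cite{LR26}, which is why we impose it on the strata.
We only need two of its consequences:
\begin{enumerate}
\item[(H1)] holomorphic forms are closed, and $\alpha\mapsto[\overline{\alpha}]$ is an antilinear bijection $H^0(W,\Omega^p_W)\rightarrow H^p(W,\oo_W)$;
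\item[(H2)] the map $H^{1,1}_{\rm BC}(W)\rightarrow H^2(W,\rr)$ is injective.
\end{enumerate}

\begin{lemma}\label{lem:potential}
Let $W$ be a connected compact complex manifold satisfying the $\ddb$-lemma.
Let $D=\sum a_iD_i$ be an $\rr$-divisor whose class in $H^2(W,\rr)$ is zero.
Then there is a function $h$ on $W\setminus \operatorname{supp}D$ which, locally on $W$, is the sum of $\sum a_i\log|z_i|^2$ and a pluriharmonic function, where $z_i$ is a local equation of $D_i$.
If $D$ is effective, then $D=0$.
\end{lemma}

\begin{proof}
Choose Hermitian metrics on the bundles $\oo(D_i)$, with canonical sections $s_i$.
By (H2), there is a smooth real function $u$ such that $h=\sum a_i\log\|s_i\|^2+u$ is as required.
If $D\geq 0$, then $h$ is plurisubharmonic on $W$, hence constant.
\end{proof}

\subsection{Strata}
Here we fix the terminology for the boundary of a Calabi--Yau pair $(X,B)$.

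A \emph{stratum} is either $X$ or a connected component of an intersection of some of the $B_i$.
For a stratum $W$, let $B_W$ be the divisor cut on $W$ by the components that do not contain it.
The iterated residue of $\Omega$ shows that $(W,B_W)$ is a Calabi--Yau pair.
The stratum is \emph{minimal} if $B_W=0$.
As $K_W\sim -B_W$, we have
\begin{equation}\label{eq:minimal}
H^0(W,K_W)\neq 0 \iff W \text{ is minimal}.
\end{equation}
The \emph{dual complex} of $B$ has one $(r-1)$-simplex for each stratum of codimension $r\geq 1$.

\begin{definition}\label{def:link}
A \emph{link} between two minimal strata $S$ and $S'$ is a stratum $W$ with $B_W=S\sqcup S'$.
Two minimal strata are \emph{linked} if they are equal or are joined by a chain of links.
\end{definition}

The blow-up of a stratum, with the reduced preimage of $B$, is again a Calabi--Yau pair.
If all the minimal strata were points, this remains so.

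\begin{lemma}\label{lem:separate}
Let $D$ be an integral divisor supported on $B$.
After finitely many blow-ups of strata, the positive and negative parts of the pull-back of $D$ are disjoint.
Each center lies in the intersection of the two parts.
\end{lemma}

\begin{proof}
Consider the strata of codimension two whose two components have coefficients of opposite signs, with absolute values $a\geq b$.
Blow up one for which $(a,b)$ is lexicographically largest.
The exceptional divisor has coefficient $\pm(a-b)$, with the sign of the larger coefficient.
By maximality, a component of the other sign which meets the center has coefficient at most $b$ in absolute value.
So the new strata of this kind have smaller invariants, and the process stops.
\end{proof}

\subsection{Complexity}
We now define the invariants of the introduction.

\begin{definition}\label{def:complexity}
The \emph{space of relations} of $(X,B)$ is
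\[
M:=\Big\{a\in\rr^k \ \Big|\ \sum a_i[B_i]=0 \text{ in } H^2(X,\rr)\Big\}.
\]
It is a rational subspace of $\rr^k$.
If $\langle B\rangle\subseteq H^2(X,\rr)$ is the span of the classes $[B_i]$, the \emph{fine complexity} is
\[
\overline{c}(X,B):=n+\dim\langle B\rangle-|B|=n-\dim M.
\]
\end{definition}

We have $\overline{c}(X,B)\leq c_{\rm BC}(X,B)$, and equality implies that the $B_i$ span $H^{1,1}_{\rm BC}(X)$.
For a $\ddb$-pair and $a\in M$, let $h_a$ be the function of Lemma~\ref{lem:potential}.
Then $\eta_a:=\partial h_a$ is a closed section of $\Omega^1_X(\log B)$ with residue $a_i$ along $B_i$.

\begin{definition}
A pair $(X,B)$ is a \emph{flat toric bundle} over $S$ if it is a holomorphic fiber bundle over $S$ whose fiber is a smooth complete toric variety with its toric boundary, and whose transition functions are locally constant with values in the torus.
\end{definition}

We will use the following theorem of Ishida and Karshon.

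\begin{theorem}[{\cite[Theorem 1]{IK12}}]\label{thm:IK}
Let $F$ be a compact connected complex manifold of dimension $d$ with a faithful action of $(S^1)^d$ by biholomorphisms.
If the action has a fixed point, then $F$ is equivariantly biholomorphic to a toric variety.
\end{theorem}

\section{The connectedness principle}

In this section, $(X,B)$ is a Calabi--Yau $\ddb$-pair, and our goal is Theorem~\ref{thm:conn}.
For each $p$, consider the complex $C_p^\bullet$ with terms
\[
C^r_p:=\bigoplus_{\operatorname{codim}W=r}H^0(W,\Omega^p_W),\qquad r\geq 0,
\]
where $W$ runs over the strata.
The differential is the alternating sum of the pull-back maps.
The group $H^r(C_0^\bullet)$ is the reduced cohomology of the dual complex in degree $r-1$, with complex coefficients.

\begin{proposition}\label{prop:duality}
There is an integer $d$, equal to the codimension of some minimal stratum, with the following properties:
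\begin{enumerate}
\item $H^r(C_p^\bullet)=0$ for all $p$ and all $r\neq d$, and
\item $H^d(C^\bullet_{n-d})\simeq\cc$, and for every $p$ the wedge product
\[
H^d(C_p^\bullet)\times H^0(X,\Omega_X^{n-d-p})\longrightarrow H^d(C^\bullet_{n-d})
\]
is a perfect pairing.
\end{enumerate}
\end{proposition}

\begin{proof}
As $B$ has simple normal crossings, the sequence
\[
0\rightarrow\oo_X(-B)\rightarrow\oo_X\rightarrow
\bigoplus_{\operatorname{codim}W=1}\oo_W\rightarrow
\bigoplus_{\operatorname{codim}W=2}\oo_W\rightarrow\cdots
\]
is exact.
So $H^\bullet(X,\oo_X(-B))$ is computed by the double complex
\[
K^{r,p}=\bigoplus_{\operatorname{codim}W=r}A^{0,p}(W)
\]
of smooth $(0,p)$-forms.
The cup product with $H^\bullet(X,\oo_X)$ is induced by the wedge product with forms pulled back from $X$.

The conjugates of holomorphic forms give a double subcomplex of $K$ on which $\overline{\partial}=0$.
By (H1), its inclusion is a quasi-isomorphism for each fixed $r$.
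Hence, conjugation gives an antilinear isomorphism
\begin{equation}\label{eq:split}
\bigoplus_{r+p=m}H^r(C_p^\bullet)\longrightarrow H^m(X,\oo_X(-B)).
\end{equation}
It takes the wedge product with a holomorphic form $\beta$ on $X$ to the cup product with $[\overline{\beta}]$.
By (H1), every class in $H^q(X,\oo_X)$ is of the form $[\overline{\beta}]$.
Therefore, the cup product with $H^\bullet(X,\oo_X)$ preserves the index $r$ in~\eqref{eq:split}.

Now, $\oo_X(-B)\simeq\omega_X$.
By Serre duality, $H^n(X,\oo_X(-B))\simeq\cc$ and the cup product
\[
H^m(X,\oo_X(-B))\times H^{n-m}(X,\oo_X)\longrightarrow H^n(X,\oo_X(-B))
\]
is perfect.
Thus, there is exactly one $d$ with $H^d(C^\bullet_{n-d})\neq 0$.
By~\eqref{eq:minimal}, some stratum of codimension $d$ is minimal.
The summand $H^r(C_p^\bullet)$ pairs into $H^r(C^\bullet_{n-r})$, which is zero for $r\neq d$.
Both statements follow.
\end{proof}

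\begin{corollary}\label{cor:forms}
A non-zero holomorphic form on $X$ has non-zero pull-back to some minimal stratum.
\end{corollary}

\begin{proof}
If $B=0$, there is nothing to prove.
Otherwise $d\geq 1$, so $H^0(C_p^\bullet)=0$.
Thus, the form has non-zero pull-back to some $B_i$, and we conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We start with (1).
Let $E_1,\dots,E_s$ be the connected components of $B$ and assume that $s\geq 2$.
Then $H^1(C_0^\bullet)=\cc^s/\cc\neq 0$.
By Proposition~\ref{prop:duality}, we get $d=1$ and
\begin{equation}\label{eq:s}
h^0(X,\Omega_X^{n-1})=s-1.
\end{equation}
The characteristic function of $E_j$ is non-zero in $H^1(C_0^\bullet)$, so it pairs non-trivially with some holomorphic $(n-1)$-form.
This form has non-zero pull-back to an irreducible component of $E_j$.
By~\eqref{eq:minimal}, that component meets no other one.
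Hence, each $E_j$ is a smooth prime divisor.

Fix $\beta\in H^0(X,\Omega^{n-1}_X)$ whose pull-back to $E_1$ is the residue of $\Omega$.
Let $\beta'\in H^0(X,\Omega^{n-1}_X)$ have zero pull-back to $E_1$.
We claim that $\beta'=0$.
As $h^0(K_{E_1})=1$, the claim and~\eqref{eq:s} give $s=2$.

Define vector fields by $\iota_\xi\Omega=\beta$ and $\iota_{\xi'}\Omega=\beta'$.
They are holomorphic and vanish along $B$.
The holomorphic forms $\beta$, $\beta'$, and $\iota_\xi\beta'$ are closed by (H1).
By Cartan's formula, $L_\xi\Omega=0$ and
\[
\iota_{[\xi,\xi']}\Omega=L_\xi\beta'-\iota_{\xi'}L_\xi\Omega=0.
\]
So $\xi$ and $\xi'$ commute.

Take local coordinates $(z,w)$ with $E_1=\{z=0\}$.
By the choice of $\beta$, we have $\xi=z\zeta$ with $\zeta(z)=1$ on $E_1$.
After straightening $\zeta$, we may assume that $\xi=(z+O(z^2))\partial_z$.
Give weight $m$ to the vector fields
\[
z^{m+1}f(w)\partial_z+z^m\sum_l g_l(w)\partial_{w_l}.
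\]
The bracket adds weights, and $[z\partial_z,\cdot]$ is multiplication by the weight.
The field $\xi'$ vanishes on $E_1$, and $\xi'(z)=O(z^2)$ because $\beta'|_{E_1}=0$.
So all its terms have positive weight.
If $\xi'\neq 0$ has lowest term $\xi'_m$, then $[\xi,\xi']$ has lowest term $m\xi'_m\neq 0$.
This contradiction proves the claim.

We prove (2) by induction on $n$; it is trivial for pairs with zero boundary.
If $B$ is disconnected, then $X$ is a link between its only two minimal strata.
Assume that $B$ is connected.
The minimal strata contained in a given $B_i$ are linked by induction, and two components that meet contain a common minimal stratum.
Hence, all the minimal strata are linked.
In particular, they have the same dimension $c$, and $d=n-c$.

By Proposition~\ref{prop:duality}, the reduced cohomology of the dual complex is concentrated in degree $d-1$, where it is dual to $H^0(X,\Omega_X^c)$.
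By (2), a reduced cycle of this degree is determined by its coefficient on a single simplex.
This proves (3).
\end{proof}

\section{The fine complexity}

This section is devoted to Theorem~\ref{thm:fine}.
Unless otherwise stated, $(X,B)$ is a Calabi--Yau $\ddb$-pair and $d=n-\coreg(X,B)$.
For a minimal stratum $S$, let $\rho_S\colon M\rightarrow\rr^d$ record the coefficients of the $d$ components that contain $S$.

\begin{lemma}\label{lem:injective}
The map $\rho_S$ is injective.
\end{lemma}

\begin{proof}
Assume that $\rho_S(a)=0$, and let $W$ be a link between $S$ and $S'$.
The support of $D=\sum a_iB_i$ does not contain $S$.
So $D|_W=a_jS'$, where $B_j$ is the component that cuts out $S'$ on $W$.
This divisor is cohomologically trivial, hence $a_j=0$ by Lemma~\ref{lem:potential}.
Thus $\rho_{S'}(a)=0$.
By Theorem~\ref{thm:conn}.(2), the same holds for every minimal stratum.
Each $B_i$ contains a minimal stratum, so $a=0$.
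\end{proof}

\begin{proposition}\label{prop:bundle}
If $\dim M=d$, then $(X,B)$ is a flat toric bundle over a minimal stratum.
\end{proposition}

\begin{proof}
We may assume that $d\geq 1$.
By Lemma~\ref{lem:injective}, every $\rho_S$ is bijective.

First, we produce a holomorphic $(n-d)$-form.
Let $v_i\in M^*$ be the functional $a\mapsto a_i$, and fix a determinant on $M^*$.
For a minimal stratum $S\subseteq B_{i_1}\cap\dots\cap B_{i_d}$, with $i_1<\dots<i_d$, let $\epsilon_S=\pm 1$ be the sign of $\det(v_{i_1},\dots,v_{i_d})$.
Let $W\subseteq B_{j_1}\cap\dots\cap B_{j_{d-1}}$ be a stratum of codimension $d-1$, with increasing indices.
The vector $a$ with
\[
a_i=\det(v_i,v_{j_1},\dots,v_{j_{d-1}})
\]
lies in $M$ and vanishes on the components that contain $W$.
It restricts to a cohomologically trivial divisor on $W$ with support $B_W$.
The sign of its coefficient along $S\subseteq B_W$ is $\epsilon_S$ times the incidence sign of $W$ and $S$ in $C_0^\bullet$.
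By Theorem~\ref{thm:conn}.(1) and Lemma~\ref{lem:potential}, there are exactly two such $S$ and the two signs are opposite.
Hence, the non-zero functional $(x_S)\mapsto\sum\epsilon_Sx_S$ on $C^d_0$ kills the image of $C^{d-1}_0$.
As $C_0^{d+1}=0$, we get $H^d(C_0^\bullet)\neq 0$.

By Proposition~\ref{prop:duality} and Corollary~\ref{cor:forms}, there is a form $\beta\in H^0(X,\Omega_X^{n-d})$ with non-zero pull-back to a minimal stratum $S$.
Take the basis of $M$ that $\rho_S$ maps to the standard basis.
Let $h_1,\dots,h_d$ be the corresponding functions and $\eta_j=\partial h_j$.
The form $\eta_1\wedge\dots\wedge\eta_d\wedge\beta$ has non-zero iterated residue along $S$, and it is a section of a trivial line bundle.
So we may assume that
\[
\Omega=\eta_1\wedge\dots\wedge\eta_d\wedge\beta.
\]

Next, we construct a torus action.
Define sections $\xi_1,\dots,\xi_d$ of $T_X(-\log B)$ by
\[
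\iota_{\xi_j}\Omega=(-1)^{j-1}\eta_1\wedge\dots\wedge\widehat{\eta_j}\wedge\dots\wedge\eta_d\wedge\beta.
\]
Wedging with $\eta_l$ gives $\eta_l(\xi_j)=\delta_{lj}$.
The right-hand side has only $d-1$ logarithmic factors, so its iterated residue along any minimal stratum is zero.
Thus, as a section of $T_X$, the field $\xi_j$ vanishes on all the minimal strata.
Corollary~\ref{cor:forms} then gives $\iota_{\xi_j}\beta=0$.

The form $\beta$ vanishes nowhere, because $\Omega$ does not.
On $U$, it is killed by $d$ independent vector fields, so it is decomposable.
By continuity, it is decomposable on $X$.
As $\beta$ is closed, its kernel is a regular foliation $\mathcal{G}$ of rank $d$, spanned on $U$ by the $\xi_j$.
The residue of $\Omega$ along a stratum $W$ has $\beta|_W$ as a factor.
So $\beta|_W$ vanishes nowhere, i.e., $\mathcal{G}$ is transverse to $W$.
The brackets $[\xi_j,\xi_l]$ are tangent to $\mathcal{G}$ and are killed by the closed forms $\eta_1,\dots,\eta_d$.
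Hence, they vanish.

Near a point of $S$, we can write $h_j=\log|z_j|^2$, where $z_1,\dots,z_d$ are local equations of the components of $B$.
Complete them to coordinates $(z,w)$ with first integrals $w$ of $\mathcal{G}$.
Then $\xi_j=z_j\partial_{z_j}$.
The flow of $\xi_j$ at time $2\pi\sqrt{-1}$ is the identity near this point, hence on all of $X$.
Therefore, the $\xi_j$ generate an action of $T=(\cc^*)^d$ on $(X,B)$, and
\begin{equation}\label{eq:equivariant}
h_j(t\cdot x)=h_j(x)+\log|t_j|^2 \qquad \text{for } x\in U.
\end{equation}

Finally, we construct the fibration.
For small $\varepsilon>0$, the sets $\{|z_j|<\varepsilon \text{ for all } j\}$ in the above charts form a neighborhood $V$ of $S$.
The projection along $\mathcal{G}$ is a polydisc bundle $p\colon V\rightarrow S$.
By~\eqref{eq:equivariant}, we have $U\simeq\{h_1=\dots=h_d=0\}\times\rr^d$.
As $U$ is connected, so is
\[
U_\varepsilon:=\{x\in U\mid h_j(x)<\log\varepsilon^2 \text{ for all } j\}.
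\]
The subset $V\cap U$ is open and closed in $U_\varepsilon$, so they are equal.
For $x\in U$, the set of $t\in T$ with $t\cdot x\in U_\varepsilon$ is non-empty and connected, and $p(t\cdot x)$ is constant on it.
Thus, $p$ extends to a $T$-invariant holomorphic map $U\rightarrow S$ whose fibers are the orbits.
In a foliation chart of $\mathcal{G}$, each plaque meets $U$ in a dense connected subset, on which $p$ is constant.
So $p$ extends to a holomorphic map $X\rightarrow S$.

The equality $\beta=p^*(\beta|_S)$ holds on $V$, hence everywhere.
So $p$ is a submersion.
Its fiber over $s\in S$ is a compact manifold with a dense free $T$-orbit and with the fixed point $s$.
By Theorem~\ref{thm:IK}, the fiber is a toric variety, and $B$ cuts out its toric boundary.
The common kernel of the $\eta_j$ in $T_X(-\log B)$ is integrable, is $T$-invariant, and maps isomorphically to $p^*T_S$.
As $p$ is proper, this flat connection gives local trivializations of $(X,B)$.
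Their transition functions are locally constant and commute with $T$, so they take values in $T$.
\end{proof}

For pairs of complexity one, we need to exclude elliptic fibrations.
The next lemma does not use the $\ddb$-lemma.

\begin{lemma}\label{lem:horizontal}
Let $(X,B)$ be a Calabi--Yau pair of dimension $n\geq 1$ whose minimal strata are points.
Let $f=(f_1,\dots,f_{n-1})\colon X\rightarrow(\pp^1)^{n-1}$ be a surjective holomorphic map with $f(U)\subseteq(\cc^*)^{n-1}$.
Then $f(B)=(\pp^1)^{n-1}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Assume that $f(B)$ is a proper subset.
Let $g=(f_1,\dots,f_{n-2})$, let $y\in(\cc^*)^{n-2}$ be a general point, and let $Y$ be any connected component of $g^{-1}(y)$.
Then $Y$ is a smooth surface transverse to all the strata, $(Y,B|_Y)$ is a Calabi--Yau pair, and $f_{n-1}$ is not constant on $Y$.

The curve $B|_Y$ lies in finitely many fibers of $f_{n-1}|_Y$.
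By adjunction, the Stein factorization of this map is an elliptic fibration.
Moreover, $B|_Y$ contains the fibers over $0$ and $\infty$, so it is disconnected.
Hence
\[
h^1(\oo_Y)=h^1(\oo_Y(-B))\geq 1 \quad\text{and}\quad h^2(\oo_Y)=0,
\]
and we get $\chi(\oo_Y)\leq 0$.
On a relatively minimal elliptic surface with $\chi\leq 0$, K\"ahler or not, every fiber is a multiple of a smooth elliptic curve~\cite[III.18 and V.12]{BHPV04}.
So no fiber on $Y$ contains a cycle of rational curves.
By adjunction, a singular connected component of $B|_Y$ would be such a cycle.
We conclude that $B\cap g^{-1}(y)$ is smooth and non-empty.

Let $B_i$ be a component that meets $g^{-1}(y)$.
As $y$ is general, $g|_{B_i}$ is surjective.
Since the divisors of the $f_j$ are supported on $B$, this map sends $B_i\setminus B_{B_i}$ to $(\cc^*)^{n-2}$.
However, $y\notin g(B_{B_i})$ by the previous paragraph.
This contradicts the induction hypothesis.
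\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
By Lemma~\ref{lem:injective}, we have $\overline{c}(X,B)=n-\dim M\geq n-d$, which is (1).
Part (2) is Proposition~\ref{prop:bundle}.

Assume that $\overline{c}(X,B)\leq 1$.
If equality holds in (1), then $X$ is a toric bundle over $S$, where $S$ is a point or an elliptic curve.
The line bundles on $S$ that define it have non-zero meromorphic sections.
So $X$ is bimeromorphic to $S\times\pp^d$.

Otherwise, the coregularity is zero and $\dim M=n-1$.
By Corollary~\ref{cor:forms} and (H1), we have $H^1(X,\oo_X)=0$, so $\operatorname{Pic}(X)$ injects into $H^2(X,\mathbb{Z})$.
Hence, $M$ has a basis formed by the divisors of meromorphic functions $f_1,\dots,f_{n-1}$.
By Lemma~\ref{lem:injective}, the logarithmic forms $df_j/f_j$ are linearly independent at a zero-dimensional stratum.
By Lemma~\ref{lem:separate}, after blowing up strata, the $f_j$ define a surjective holomorphic map to $(\pp^1)^{n-1}$.
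Let $\phi\colon X\rightarrow Z$ be its Stein factorization, so $Z$ is projective.
By Lemma~\ref{lem:horizontal}, the divisor $B$ is ample on the general fiber of $\phi$, which is a smooth curve.
Take $m$ large and an ample line bundle $H$ on $Z$ such that $\phi_*\oo_X(mB)\otimes H$ is globally generated.
A quotient of two suitable sections is a meromorphic function that is not constant on the general fiber.
So $X$ is Moishezon.
\end{proof}

\section{The Bott-Chern complexity}

We can now prove the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
By Theorem~\ref{thm:fine}.(1), we have
\begin{equation}\label{eq:chain}
c_{\rm BC}(X,B)\geq\overline{c}(X,B)\geq\coreg(X,B)\geq 0.
\end{equation}
If $c_{\rm BC}(X,B)=0$, then $(X,B)$ is toric by Theorem~\ref{thm:fine}.(2).
Conversely, a smooth complete toric variety has $n+h^{1,1}_{\rm BC}$ boundary components.
This proves (1).
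Part (2) follows from Theorem~\ref{thm:fine}.(3).

For (3), assume that $c_{\rm BC}(X,B)\leq 2$ and that $X$ carries a non-zero holomorphic $2$-form.
By Corollary~\ref{cor:forms} and Theorem~\ref{thm:conn}.(2), the coregularity is at least two.
So the three invariants in~\eqref{eq:chain} are equal to two.
Then the $B_i$ span $H^{1,1}_{\rm BC}(X)$, and the proof of Proposition~\ref{prop:bundle} gives a holomorphic retraction $p\colon X\rightarrow S$ onto a two-dimensional minimal stratum.
As $\rho_S$ is surjective, every $B_i$ is cohomologous to an $\rr$-divisor disjoint from $S$.
Hence, the map $H^{1,1}_{\rm BC}(X)\rightarrow H^2(S,\rr)$ is zero.
On the other hand, $b_1(S)$ is even, so $S$ has a K\"ahler form $\omega$~\cite[IV.3.1]{BHPV04}.
The class of $p^*\omega$ restricts to $[\omega]\neq 0$, a contradiction.

Thus $H^0(X,\Omega^2_X)=0$, and $H^2(X,\oo_X)=0$ by (H1).
Every class in $H^2(X,\mathbb{Z})$ then comes from a line bundle, and we conclude by (H2).
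\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The links are compact curves, so the proof of Lemma~\ref{lem:injective} applies.
Hence $\dim M\leq n$ and $|B|\leq n+b_2(X)$.
Toric pairs give equality.
Conversely, equality implies the following condition:
\begin{enumerate}
\item[$(*)$] every minimal stratum $x$ is a point and $\rho_x\colon M\rightarrow\rr^n$ is surjective.
\end{enumerate}
It suffices to show that $(*)$ forces $X$ to be Moishezon.
Indeed, all the strata are then Moishezon, so $(X,B)$ is a $\ddb$-pair and Theorem~\ref{thm:fine}.(2) applies.

We use induction on $n$, and may assume that $n\geq 2$.
The relations with $a_i=0$ restrict to $B_i$, so $(B_i,B_{B_i})$ satisfies $(*)$.
Hence, every $B_i$ is Moishezon.
Fix a minimal stratum $x$, say $x\in B_1\cap\dots\cap B_n$.
For $1\leq j\leq n$, choose an integral relation $D_j$ which is a positive multiple of $B_j$ near $x$.
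By Lemma~\ref{lem:separate}, after blowing up strata that do not contain $x$, we may assume that $D_j=P_j-N_j$ with $P_j$ and $N_j$ effective and disjoint.
The components of $B$ are still Moishezon.

As $P_j$ and $N_j$ are cohomologous and disjoint, $P_j$ has non-negative degree on every curve.
So its pull-back to a smooth projective modification of any stratum $W\neq X$ is nef.
In particular, all the intersection numbers of the $P_j$ on such a stratum are non-negative.
Let $W_j$ be the component of $B_1\cap\dots\cap B_j$ through $x$, and $W_0=X$.
Then $P_j|_{W_{j-1}}$ is an effective sum of strata that contains $W_j$.
Setting $A=\sum P_j$, we obtain
\[
A^n\geq P_1\cdots P_n\geq W_1\cdot P_2\cdots P_n\geq\dots\geq W_{n-1}\cdot P_n\geq 1.
\]

For any fixed line bundle $L$ on $B_i$ and any $q\geq 1$, we have $h^q(B_i,L(mA))=O(m^{n-2})$.
This is the usual estimate for nef divisors~\cite[Theorem 1.4.40]{Laz04}, applied on a smooth projective modification of $B_i$.
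We pass from $(m-1)A$ to $mA$ by adding one prime component at a time.
The restriction sequences give
\[
h^q(X,mA)\leq h^q(X,(m-1)A)+O(m^{n-2}),
\]
so $h^q(X,mA)=O(m^{n-1})$ for $q\geq 1$.
By the Riemann--Roch theorem, $h^0(X,mA)=A^nm^n/n!+O(m^{n-1})$.
Thus, $A$ is big and $X$ is Moishezon.
\end{proof}

\section{Examples}

We give two examples.
The first shows that Theorem~\ref{thm:BC}.(2) is optimal.
It is a conifold transition in the sense of Clemens and Friedman~\cite{Fri86}; see~\cite{Agu26} for conifold transitions of threefolds with a half-anticanonical divisor.

\begin{example}\label{ex:conifold}
Let $L_1,L_2,L_3\subset\pp^2$ be the coordinate lines, let $\ell$ be a general line, and let $p_i=\ell\cap L_i$.
Choose maps $g_i\colon L_i\rightarrow\pp^1$ of degree four, general among those with $g_i(p_i)=1$.
Their graphs $\Gamma_i\subset L_i\times\pp^1$ are disjoint smooth rational curves in $P=\pp^2\times\pp^1$.
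Let $\sigma\colon Y\rightarrow P$ be their blow-up.
The strict transform of the toric boundary is a simple normal crossing anticanonical divisor
\[
B_Y=B_1+B_2+B_3+F_0+F_\infty,
\]
where $B_i$ lies over $L_i\times\pp^1$, and $F_0$, $F_\infty$ are fibers over $\pp^1$.
The curves $B_i\cap F_0$ form a triangle of $(-3)$-curves in $F_0$, so their intersection matrix is negative definite.
We have $h^{1,1}(Y)=5$ and $h^{p,q}(Y)=0$ for $p\neq q$.
Moreover, $R^q\sigma_*T_Y=0$ for $q>0$, and there is an exact sequence
\[
0\rightarrow\sigma_*T_Y\rightarrow T_P\rightarrow\bigoplus N_{\Gamma_i/P}\rightarrow 0.
\]
The bundles $N_{\Gamma_i/P}$ are globally generated and $H^2(P,T_P)=0$.
Hence $H^2(Y,T_Y)=0$.

The strict transform $C$ of $\ell\times\{1\}$ is disjoint from $B_Y$.
Its normal bundle has degree $-2$.
It is the subsheaf of $\oo(1)\oplus\oo$ formed by the sections whose value at $p_i$ is tangent to $\Gamma_i$.
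So a global section is a pair $(s,\tau)\in H^0(\oo(1))\oplus\cc$ with $s(p_i)=\tau u_i$, where $u_i$ is determined by $g_i'(p_i)^{-1}$.
The three values $u_i$ are general, so there is no non-zero section, and $N_{C/Y}\simeq\oo(-1)^{\oplus 2}$.
Let $\pi\colon Y\rightarrow\overline{Y}$ be the contraction of $C$ to an ordinary double point.

We use the standard properties of this contraction~\cite{Fri86}:
\[
R\pi_*\oo_Y=\oo_{\overline{Y}},\quad R\pi_*T_Y=T_{\overline{Y}},\quad
\pi_*\Omega^1_Y=\Omega^1_{\overline{Y}},\quad R^1\pi_*\Omega^1_Y=H^1(C,\Omega^1_C).
\]
They give $H^2(\overline{Y},T_{\overline{Y}})=0$.
By the local-to-global spectral sequence, $\operatorname{Ext}^2(\Omega^1_{\overline{Y}},\oo_{\overline{Y}})=0$ and $\operatorname{Ext}^1(\Omega^1_{\overline{Y}},\oo_{\overline{Y}})$ surjects onto the first order deformations of the double point.
So $\overline{Y}$ has a smoothing over a disc.
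Let $X$ be a smooth fiber close to $\overline{Y}$.

The map $H^1(Y,\Omega^1_Y)\rightarrow H^1(C,\Omega^1_C)$ is surjective, as $Y$ is projective.
By the Leray spectral sequence, $h^1(\Omega^1_{\overline{Y}})=4$ and $h^q(\Omega^1_{\overline{Y}})=0$ for $q\neq 1$.
The sheaf of relative differentials of the smoothing is flat over the disc.
By semicontinuity, constancy of the Euler characteristic, and Serre duality, $h^{1,1}(X)=4$ and $h^{p,q}(X)=0$ for $p\neq q$.
Thus, the Fr\"olicher spectral sequence degenerates and each $H^{2p}(X,\cc)$ is of pure type $(p,p)$.
So $X$ satisfies the $\ddb$-lemma and $h^{1,1}_{\rm BC}(X)=b_2(X)=4$.

The rational surfaces $F_0$ and $F_\infty$ have trivial normal bundles.
The normal bundle of $B_i$ is the pull-back of a line bundle on $L_i\times\pp^1$ of degree $-1$ on the curves $\{{\rm pt}\}\times\pp^1$.
All five normal bundles have $H^1=0$.
By Kodaira's stability theorem~\cite{Kod63}, the five surfaces deform to $X$.
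We keep their names and call their sum $B$.
Since $H^1(\oo_{\overline{Y}})=0$, we still have $K_X+B\sim 0$.
The strata of $B$ are K\"ahler, so $(X,B)$ is a Calabi--Yau $\ddb$-pair, and
\[
c_{\rm BC}(X,B)=3+4-5=2.
\]

It remains to check that $X$ is not Moishezon.
The classes of $B_1,B_2,B_3$ are independent on $F_0$, while $F_0|_{F_0}=0$ and $B_1\cdot B_2\cdot F_0=1$.
So $B_1,B_2,B_3,F_0$ form a basis of $H^2(X,\rr)$.
As $H^1(X,\oo_X)=0$ and $F_0$ has trivial normal bundle, $F_0$ is a fiber of a map $X\rightarrow\pp^1$.
Let $F$ be a general fiber close to $F_0$.
Every line bundle on $X$ restricts on $F$ to a class in the span of the curves $B_i\cap F$.
These curves form a negative definite configuration, so they are orthogonal to a big and nef class on $F$.
Hence, no class in their span is big, and $X$ has no big line bundle.

Taking the product with the toric pair on $(\pp^1)^{n-3}$, we obtain a non-Moishezon Calabi--Yau $\ddb$-pair of Bott-Chern complexity two in every dimension $n\geq 3$.
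As $h^{2,0}=0$, these manifolds are not bimeromorphic to K\"ahler manifolds.
\end{example}

The second example shows that the $\ddb$-lemma cannot be omitted.
It relies on the negativity of the Hodge bundle of a twistor family.
The same phenomenon, for complex tori, gives the classical counterexample to Iitaka's conjecture for non-K\"ahler manifolds~\cite[\S 15]{Uen75}.

\begin{example}\label{ex:twistor}
Let $Z\rightarrow\pp^1$ be the twistor family of a K3 surface.
Its relative canonical bundle is the pull-back of $\oo(-2)$~\cite{HKLR87}.
Let $X\rightarrow\pp^1$ be its base change by a map $\pp^1\rightarrow\pp^1$ of degree $e\geq 1$.
Then $K_X$ is the pull-back of $\oo(-2e-2)$.
So the sum $B$ of $2e+2$ distinct fibers gives a Calabi--Yau pair whose boundary has $2e+2$ connected components.

The threefold $X$ is diffeomorphic to the product of a K3 surface and $S^2$.
By the Leray spectral sequence, $H^1(X,\oo_X)=0$, so $H^{1,1}_{\rm BC}(X)$ injects into $H^2(X,\rr)\simeq\rr^{23}$.
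Therefore
\[
\overline{c}(X,B)=2-2e \quad\text{and}\quad c_{\rm BC}(X,B)\leq 24-2e.
\]
For $e=1$, this is a non-toric pair of fine complexity zero.
Products with toric pairs show that both complexities are unbounded below in every dimension $n\geq 3$.
\end{example}

\begin{thebibliography}{BMSZ18}

\bibitem[Agu26]{Agu26}
R.~Aguilar, \emph{Log conifold transitions}, arXiv:2606.31072.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bir20]{Bir20}
C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, arXiv:2010.08226.

\bibitem[BMSZ18]{BMSZ18}
M.~Brown, J.~McKernan, R.~Svaldi, and H.~Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. 167 (2018), 923--995.

\bibitem[DGMS75]{DGMS75}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

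\bibitem[ELY25]{ELY25}
J.~Enwright, J.~Li, and J.~I.~Y\'a\~nez, \emph{Complexity one varieties are cluster type}, preprint, 2025.

\bibitem[FMM22]{FMM22}
S.~Filipazzi, M.~Mauri, and J.~Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, arXiv:2209.02925.

\bibitem[FS20]{FS20}
S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, arXiv:2010.08018.

\bibitem[Fri86]{Fri86}
R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.

\bibitem[Fri19]{Fri19}
R.~Friedman, \emph{The $\ddb$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. 15 (2019); arXiv:1708.00828.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. 70 (2016), 67--113.

\bibitem[HMY25]{HMY25}
C.~Hacon, J.~Moraga, and J.~I.~Y\'a\~nez, \emph{Bott-Chern complexity of K\"ahler pairs}, arXiv preprint, May 2025.

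\bibitem[HX26]{HX26}
C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[HKLR87]{HKLR87}
N.~Hitchin, A.~Karlhede, U.~Lindstr\"om, and M.~Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.

\bibitem[IK12]{IK12}
H.~Ishida and Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. 19 (2012); arXiv:1203.0789.

\bibitem[Kod63]{Kod63}
K.~Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.

\bibitem[Kol16]{Kol16}
J.~Koll\'ar, \emph{Sources of log canonical centers}, Adv. Stud. Pure Math. 70 (2016), 29--48.

\bibitem[KX16]{KX16}
J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016), 527--557.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

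\bibitem[LR26]{LR26}
W.~Liu and S.~Rao, \emph{Bimeromorphic invariance of $\ddb$-property and blow-up formulae I: counterexamples and derived category approach}, arXiv:2609.23469.

\bibitem[Sho00]{Sho00}
V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. (New York) 102 (2000), 3876--3932.

\bibitem[Uen75]{Uen75}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Zhu25]{Zhu25}
Y.~Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi--Yau pairs}, arXiv:2511.14580.

\end{thebibliography}

\end{document}
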